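\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\osc}{{\rm osc}\,}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title[Non-integrable deformations]{K\"ahler-Ricci solitons and non-integrable
deformations of complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian, Zhang and Zhu proved that the K\"ahler-Ricci flow converges on every small
deformation of a K\"ahler-Ricci soliton which preserves the soliton vector field.
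We remove the integrability of the deformation, using the symplectic curvature
flow to extend the K\"ahler-Ricci flow to almost K\"ahler structures. For initial
values invariant under the soliton torus, the Nijenhuis tensor decays exponentially
and the flow converges to a K\"ahler-Ricci soliton with the same entropy. We prove
long time existence and convergence near every invariant K\"ahler metric on every
modified $K$-semistable Fano manifold, even when the limit is singular. No symmetry
is needed on $K$-semistable manifolds or on del Pezzo surfaces.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Consider a K\"ahler-Ricci (KR) soliton $\omega_{KS}\in2\pi c_1(M)$, with vector
field $X$, on an $n$-dimensional Fano manifold $(M,J_0)$. Put $\xi={\rm Im}\,X$ and
let $K_X$ be the compact torus generated by $\xi$. Let $J_\psi$,
$\psi\in B(\epsilon)$, be the Kuranishi family of $J_0$. Tian, Zhang and Zhu showed
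that the kernel $Z$ of the second variation of Perelman's entropy $\lambda$ in these
directions consists of the $K_X$-invariant $\psi$. Their main result
\cite[Theorem 0.1]{TZZ} says that, for small $\psi\in Z$, the KR flow on
$(M,J_\psi)$ converges smoothly and at a polynomial rate to a KR soliton with the
same vector field and the same entropy. They prove this for $K_X$-invariant initial
metrics and deduce the general case from the uniqueness of the limit \cite{HL}.
The K\"ahler-Einstein case is in \cite{TZ,SW}. The limit of the KR flow is now
understood algebraically \cite{CSW,DS,HL,BLXZ}, and finer asymptotics in the
$K$-semistable case are studied in \cite{As}.

All these results concern integrable deformations. The $J_\psi$ are compatible with
$\omega_{KS}$ \cite[Corollary 2.2]{TZZ}, so they form a finite dimensional family in
the infinite dimensional space of compatible almost complex structures. We ask what
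happens in the other directions.

An almost K\"ahler structure is a symplectic form $\omega$ together with an almost
complex structure $J$ for which $g=\omega(\cdot,J\cdot)$ is a Riemannian metric.
Let $N$ be its Nijenhuis tensor and $\rho\in2\pi c_1(M,J)$ its Chern-Ricci form.
Streets and Tian \cite{ST} extended the KR flow to such structures. The normalized
form of their \emph{symplectic curvature flow} is
\begin{align}\label{scf}
\partial_t\omega=-\rho+\omega,\qquad(\partial_tg)^-=-\Ric(g)^-,
\end{align}
where the superscript denotes the $J$-anti-invariant part. If $J$ is integrable, it
does not move and (\ref{scf}) is the KR flow. Smith \cite{Sm} proved the stability
of K\"ahler-Einstein metrics under the Streets-Tian flows when $c_1<0$ or $c_1=0$
(see also \cite{ST2}). We know of no such result for Fano manifolds, where the
complex structure can jump and the curvature can become unbounded.

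Let $\mathcal A_X$ be the space of $K_X$-invariant almost K\"ahler structures with
$[\omega]=2\pi c_1(M,J)$, with the $C^\infty$ topology. Our first result removes
integrability from the theorem of Tian, Zhang and Zhu.

\begin{theo}\label{thm1}
Let $(M,J_0,\omega_{KS})$ be a KR soliton with vector field $X$. There are
$\epsilon>0$ and an open set $\mathcal U\subset\mathcal A_X$, containing every
$K_X$-invariant K\"ahler metric in $2\pi c_1(M)$ on every $(M,J_\psi)$ with
$\psi\in Z\cap B(\epsilon)$, such that the following holds. For any initial value
in $\mathcal U$, the flow (\ref{scf}) exists for all time and converges smoothly
modulo diffeomorphisms, at a polynomial rate, to a KR soliton
$(M,J_\infty,\omega_\infty)$. Its vector field is $J_\infty\xi+\ii\xi$, and
$$\lambda(\omega_\infty)=\lambda(\omega_{KS}).$$
Moreover, $|\nabla^kN|=O(e^{-\sigma t})$ for all $k$ and all $\sigma<1$.
\end{theo}

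In fact, no smooth soliton has to exist, on $(M,J_0)$ or anywhere near it. The
manifolds $(M,J_\psi)$ above are modified $K$-semistable, which means that the pair
$(M,X)$ is $K$-semistable in the sense of \cite{HL}. This property alone is enough.

\begin{theo}\label{thm2}
Let $(M,J_0)$ be a Fano manifold which is modified $K$-semistable with respect to
$X$, possibly $X=0$. Let $\omega_0\in2\pi c_1(M)$ be any $K_X$-invariant K\"ahler
metric. For every initial value in a neighborhood of $(\omega_0,J_0)$ in
$\mathcal A_X$, the flow (\ref{scf}) exists for all time and has the following
properties.
\begin{enumerate}
\item $|\nabla^kN|=O(e^{-\sigma t})$ and $|\nabla^k\Rm|\le e^{o(t)}$ for all $k$
and all $\sigma<1$.
\item After pulling back by the flow of $J(t)\xi$, the structures $J(t)$ converge
in $C^\infty$, at the same rate, to an integrable $J'$. The manifold $(M,J')$ is
Fano and modified $K$-semistable.
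\item $(M,g(t))$ converges in the Gromov-Hausdorff topology to the possibly
singular KR soliton which is the limit of the KR flow on $(M,J')$.
\item If the KR flow from $\omega_0$ converges smoothly modulo diffeomorphisms,
then so does (\ref{scf}), at a polynomial rate. The two limits have the same
entropy, and the new one has soliton vector field $J_\infty\xi+\ii\xi$.
\end{enumerate}
\end{theo}

For $X=0$ there is no symmetry assumption. Thus, on a $K$-semistable Fano manifold,
every small almost K\"ahler perturbation within $2\pi c_1(M)$ of every K\"ahler
metric flows to a possibly singular K\"ahler-Einstein metric. In real dimension
four we can drop both the symmetry and the semistability.

\begin{theo}\label{thm3}
Let $\omega_0\in2\pi c_1(M)$ be any K\"ahler metric on any del Pezzo surface
$(M,J_0)$. For every almost K\"ahler structure in the same class which is
sufficiently close to $(\omega_0,J_0)$, the flow (\ref{scf}) exists for all time
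and converges smoothly modulo diffeomorphisms, at a polynomial rate, to a KR
soliton. The Nijenhuis tensor decays exponentially.
\end{theo}

When $n\ge3$ and $X\ne0$, we treat non-integrable $J$ only together with an
invariant $\omega$. Remark \ref{open} describes what remains open.

We describe the proof of Theorem \ref{thm2}. To first order, $N$ solves the heat
equation of a weighted Hodge-Laplace operator. The motion of the metric puts a
Ricci curvature term into the evolution of $\|N\|_{L^2}^2$, and we have no bound
for this term. The main observation is that it is exactly the curvature term of the
Bochner-Kodaira-Nakano inequality, so it cancels (Lemma \ref{decay}). Hence $N$
decays exponentially as long as the modified Ricci potential is small. Conversely,
as long as $N$ decays, (\ref{scf}) is a KR flow with an exponentially small error.
This keeps the potential small and lets the geometry degenerate only at a small
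exponential rate. The two estimates close up.

Several ingredients are borrowed. The estimates for the Ricci potential adapt those
of Phong, Song, Sturm and Weinkove \cite{PSSW}. The singular limit is identified by
the method of Chen, Sun and Wang \cite{CSW}. The polynomial rate comes from the
\L ojasiewicz argument of \cite{SW,TZZ}.

Section 1 contains the computation of the motion of $J$ and two preliminary
estimates. Section 2 treats KR flows with a small error, and Section 3 gives the
linear decay estimate. Parts (1)--(3) of Theorem \ref{thm2} are proved in
Section 4. Part (4) and Theorem \ref{thm1} are proved in Section 5, and
Theorem \ref{thm3} in Section 6.

\section{The Nijenhuis tensor along the flow}

We write $\|\cdot\|_k$ for the $C^k$ norm of the fixed metric
$g_0=\omega_0(\cdot,J_0\cdot)$. The symbols $|\cdot|$ and $\nabla$ refer to the
moving metric and its Levi-Civita connection. The scalar curvature $R$, the
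Laplacian $\Delta$ and, for functions, $|\nabla u|^2$ are one half of the
Riemannian ones. ``Invariant'' means $K_X$-invariant.

On an almost K\"ahler manifold, $N$ and $\nabla J$ determine each other linearly.
We use the following results of \cite{ST}. The flow (\ref{scf}) is strictly
parabolic after a DeTurck modification. So it has a unique short time solution,
which depends continuously on the initial value and preserves its symmetries.
It satisfies
\begin{align}\label{gdot}
\partial_tg=-\Ric+g+N*N.
\end{align}
It continues as long as $|\Rm|+|\nabla J|^2+|\nabla^2J|$ is bounded. If this
quantity is at most $A\ge1$ on $[t-A^{-1},t]$, then at time $t$
\begin{align}\label{shi}
|\nabla^k\Rm|+|\nabla^{k+2}J|\le C(n,k)A^{1+k/2}.
\end{align}

\subsection{The motion of $J$}

For an invariant solution put $Y=J\xi$ and $X=Y+\ii\xi$. The flow of the time
dependent field $Y$ commutes with $K_X$. Pulling back by it gives the
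\emph{modified flow}, in which $\mathcal L_Y$ is added to each evolution equation.

We regard $N$ as the element $N(\bar u,\bar w)=[\bar u,\bar w]^{1,0}$ of
$A^{0,2}(M,T^{1,0}M)$. We regard $\partial_tJ$ as the element
$\phi\in A^{0,1}(M,T^{1,0}M)$ such that $T^{0,1}_{t+s}=(1+s\phi)T^{0,1}_t$ to first
order in $s$. In a unitary frame $\{e_k\}$ of $T^{1,0}M$, set
$\db^*N=-\sum_k(\nabla_{e_k}N)(\bar e_k,\cdot)$.

\begin{lem}\label{velocity}
Along (\ref{scf}), $\phi=-\db^*N+N*N$. Along the modified flow,
$$\phi=-(\db^*-i_{\bar X})N+N*N.$$
\end{lem}

\begin{proof}
Extend $g$ complex bilinearly, and write $\equiv$ for equality modulo $N*N$. Let
$A_{ijk}=g(\nabla_{\bar e_i}\bar e_j,\bar e_k)$, which is skew in $j,k$. Since
$d\omega=0$, the cyclic sum of $A_{ijk}$ vanishes and
$g(\nabla_{e_i}\bar e_j,\bar e_k)=0$. Hence
$$N_{ijk}:=g(N(\bar e_i,\bar e_j),\bar e_k)=A_{ijk}-A_{jik}=-A_{kij}.$$
The structure equations give
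$$B_{ij}:=\sum_kg(R(e_k,\bar e_i)\bar e_j,\bar e_k)\equiv\sum_k\nabla_kA_{ijk},
\qquad\rho\equiv\ii\sum_kg(R(\cdot,\cdot)e_k,\bar e_k).$$
By the symmetries of the curvature tensor and the first Bianchi identity,
\begin{align}\label{ricminus}
\Ric(\bar e_i,\bar e_j)=B_{ij}+B_{ji},\qquad
\rho(\bar e_i,\bar e_j)\equiv\ii(B_{ji}-B_{ij}).
\end{align}
Put $\phi_{ij}=g(\phi\bar e_i,\bar e_j)$. The bundle $T^{0,1}_t$ stays isotropic
for both $g$ and $\omega$, so
$$\phi_{ij}+\phi_{ji}=-\partial_tg(\bar e_i,\bar e_j),\qquad
\ii(\phi_{ij}-\phi_{ji})=-\partial_t\omega(\bar e_i,\bar e_j).$$
Thus $\phi_{ij}\equiv B_{ji}\equiv\sum_k\nabla_kN_{kij}$, which is the first
formula.

The Lie derivative along a vector field $W$ contributes
$\phi_W(\bar u)=[W,\bar u]^{1,0}$. Since $\phi_\xi=0$, we have
$\phi_Y=\phi_{\bar X}=i_{\bar X}N$.
\end{proof}

\subsection{Polynomial estimates}

For a solution of the modified flow define
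$$K(t)=2+t+\sup_{[0,t]}\big(\|g\|_2+\|g^{-1}\|_0+\|J\|_2\big).$$

\begin{lem}\label{poly}
For each $k$, $\|g(t)\|_k+\|J(t)\|_k\le C_kK(t)^{p_k}$. Here $p_k$ depends only on
$n$ and $k$, and $C_k$ depends on $g_0$, $\xi$ and finitely many derivatives of the
solution on the time interval $[0,1]$.
\end{lem}

\begin{proof}
The quantities $|\Rm|$, $|\nabla J|$, $|\nabla^2J|$, $|\xi|$ and $|\nabla\xi|$ are
bounded by powers of $K$. By (\ref{shi}) and the Killing identity
$\nabla^2\xi=\Rm*\xi$, so are all covariant derivatives of $J$ and of
$\partial_tg$. Let $\Gamma=\nabla-\nabla^{g_0}$, so that
$\partial_t\Gamma=g^{-1}*\nabla\partial_tg$. The $k$-th $g_0$-derivative of the
right side is a polynomial in $g^{-1}$, covariant derivatives of $\partial_tg$, and
$g_0$-derivatives of $\Gamma$ of order less than $k$. We integrate in $t$ and use
induction on $k$.
\end{proof}

\subsection{Projection to K\"ahler structures}

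\begin{lem}\label{proj}
Fix $k\ge2$. The following holds in a $C^{k+3}$ neighborhood of $J_0$.
\begin{enumerate}
\item For every smooth almost complex structure $J$ there is a smooth integrable
$J'$ with $\|J-J'\|_k\le C\|N_J\|_{k+1}$.
\item For every integrable $J'$ there is a linear map $\Pi$, sending closed real
$2$-forms to closed real $(1,1)$-forms in the same class, with
$\|\Pi\chi-\chi\|_k\le C\|\chi^{0,2}\|_{k+1}$.
\end{enumerate}
Both constructions are $K_X$-equivariant.
\end{lem}

\begin{proof}
(1) We follow Kuranishi \cite{Ku}. Let $\beta$ be the Beltrami differential of $J$
with respect to $J_0$. The tensor $m(\beta)=\db\beta+\frac12[\beta,\beta]$
corresponds to $N_J$ under a bundle isomorphism which depends algebraically on
$\beta$. Let $G$ be the Green operator of $(\omega_0,J_0)$. The map
$\mathcal F(\beta)=\beta+\frac12\db^*G[\beta,\beta]$ is a diffeomorphism near $0$
in $C^{k,1/2}$. Define $\beta'$ by
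$$\mathcal F(\beta')=\mathcal F(\beta)-\db^*Gm(\beta)=\beta-\db^*G\db\beta.$$
Then $\|\beta'-\beta\|_k\le C\|N_J\|_{k+1}$ and $\db\mathcal F(\beta')=0$. Since
$H^2(M,T^{1,0}M)=0$ on a Fano manifold, it follows that
$$m(\beta')=\tfrac12\db^*G\db[\beta',\beta']=\db^*G[m(\beta'),\beta'].$$
For small $\beta'$ this forces $m(\beta')=0$. Together with
$\db^*\beta'=\db^*\beta$, this is an overdetermined elliptic system, so $\beta'$ is
smooth.

(2) Use the $J'$-Hermitian part of $g_0$ to define $\db^*$ and $G$. Since
$H^{0,2}(M,J_0)=0$, the Laplacian on $(0,2)$-forms is uniformly invertible. Take
$\Pi\chi=\chi-2\,{\rm Re}\,d\db^*G\chi^{0,2}$.
\end{proof}

\section{Approximate K\"ahler-Ricci flows}

In Sections 2--4, $(J_0,\omega_0,X)$ is as in Theorem \ref{thm2}. The modified KR
flow from $\omega_0$ is called the \emph{reference flow}.

\subsection{The modified Ricci potential}

Let $J'$ be an invariant complex structure near $J_0$, and let
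$\omega\in2\pi c_1(M)$ be an invariant K\"ahler metric for $J'$. Put
$V=\int_M\omega^n$. Define $\theta$ and $h$ by $i_X\omega=\ii\db\theta$ and
$\Ric(\omega)-\omega=\ddb h$, normalized so that
$$\nu=V^{-1}e^\theta\omega^n,\qquad\mu=V^{-1}e^h\omega^n$$
are probability measures. Set
$$v=\theta-h,\qquad H(\omega)=-\int_Mv\,d\mu\ge0,\qquad L=\Delta+Y.$$
On invariant functions $L=\Delta+X$, and $L$ is self-adjoint for $\nu$. The
function $v$ vanishes somewhere, so $\sup|v|\le\osc v$. When $\omega$ changes by
$\ddb\varphi$, the function $\theta$ changes by $X\varphi$, and its range stays the
same. One has
\begin{align}\label{thetaeq}
\Delta\theta+Xh+\theta=c_X:=\int_M\theta\,d\mu.
\end{align}
The number $Ve^{-c_X}=\int_Me^{\theta-c_X}\omega^n$ is an equivariant
characteristic number of $K_M^{-1}$. So $c_X$ depends neither on $\omega$ nor on
$J'$. We normalize the entropy by
$$\lambda(g)=\inf\Big\{\frac1V\int_M(R+|\nabla f|^2+f)e^{-f}\omega^n:\
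\int_Me^{-f}\omega^n=V\Big\}.$$
The test function $f=-h$ gives
\begin{align}\label{lambdaH}
\lambda(g)\le\lambda_X-H(\omega),\qquad\lambda_X:=n-c_X.
\end{align}

We use three known facts.
\begin{enumerate}
\item[(a)] Along the KR flow, $H$ tends to its infimum and $\lambda$ tends to
$\lambda_X-\inf H$. The number $V(c_X+\inf H)$ is the supremum of the
$H$-invariants of all special degenerations of $(M,J')$ \cite{DS}.
\item[(b)] This supremum is attained by the product degeneration generated by $X$
if and only if $(M,J')$ is modified $K$-semistable with respect to $X$ \cite{HL}.
So semistability is equivalent to $\inf H=0$.
\item[(c)] The supremum is a constructible function in families \cite{BLXZ}. Since
Fano manifolds of dimension $n$ are bounded, $\inf H$ takes only finitely many
values as $J'$ varies.
\end{enumerate}

\subsection{Estimates for the potential}

Fix a large number $q=q(n)$.

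\begin{defi}\label{approx}
A $\delta$-approximate flow, $\delta\le1$, consists of an invariant complex
structure $J'$ and invariant K\"ahler metrics $\omega(t)\in2\pi c_1(M)$ such that
$(\omega(0),J')$ is $\delta$-close to $(\omega_0,J_0)$ in $C^{12}$ and
\begin{align}\label{forced}
\partial_t\omega=\ddb(v+F).
\end{align}
We require that either $F=0$, or
$$\|g\|_7+\|g^{-1}\|_0\le P(t),\qquad\|F\|_4\le\delta e^{-t/4}P(t)^{-q}$$
for some $P(t)=P_0e^{\gamma t}$ with $P_0\ge1$ and $0\le\gamma\le1$.
\end{defi}

For $F=0$, (\ref{forced}) is the modified KR flow. We always take $\delta$ small.
\emph{No constant in this section depends on $P$.} The error terms below are linear
in $F$ and its first four derivatives, with coefficients bounded by powers of $P$.
We choose $q$ so large that all of them are bounded by
$$E(t)=C\delta e^{-t/4}.$$
Only finitely many derivatives are used, so data of class $C^{20}$ are allowed. In
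that case the Newlander-Nirenberg theorem provides the complex manifold.

Let $\square=\partial_t-L$. From $\partial_t\nu=L(v+F)\nu$ and
$\partial_t\mu=-(v+F-c(t))\mu$, where $c(t)=\int(v+F)d\mu$, we get
\begin{align}\label{evol}
\begin{split}
\square v&=v-c(t)+O(E),\\
\square|\nabla v|^2&=|\nabla v|^2-|\nabla\nabla v|^2-|\nabla\bar\nabla v|^2+O(E),\\
\square Lv&=Lv-|\nabla\bar\nabla v|^2+O(E).
\end{split}
\end{align}
By (\ref{thetaeq}), $\theta$ also satisfies the first two equations, with $c_X$ in
place of $c(t)$.

\begin{lem}\label{basic}
The following holds along a $\delta$-approximate flow.
\begin{enumerate}
\item $dH/dt\le E$.
\item If $|\nabla v|+|R|\le A$ at some time, then at that time the Sobolev constant
is at most $C(A)$ and $\osc v\le\Psi_A(H)$, where $\Psi_A(s)\to0$ as $s\to0$.
\item $|X|\le C$ for $t\ge1/2$. If $\osc v(t_0)\le b\le1/2$ and $E(t_0)\le b^2$,
then $|\nabla v|+|Lv|\le Cb$ and $|R|\le C$ at time $t_0+1$.
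\end{enumerate}
\end{lem}

\begin{proof}
(1) The quadratic form $Q(u,u)=\int|\nabla u|^2d\mu-{\rm Var}_\mu(u)$ is
nonnegative by Futaki's inequality \cite{Fu}. Differentiating $H$ gives
$$\frac{dH}{dt}=-Q(v,v+F)\le\frac14Q(F,F)\le E.$$

(2) Modulo diffeomorphisms, $\partial_tg=-\Ric+g+U$ with $|U|\le E$. Consider
Perelman's $W$-functional at a scale $s\le1$ with $\dot s=s-1$. Let the probability
measure $m=(2\pi s)^{-n}e^{-f}dV$ evolve by the adjoint of the heat equation. With
$S=\Ric+\nabla^2f-g/s$, the first variation formula gives
$$\frac{dW}{dt}=\frac s2\int_M\langle S,S-U\rangle\,dm\ge-\frac18E^2.$$
So the entropy of $g(t)$ is uniformly bounded below at all scales $s\le1$. Together
with $R\le A$, this bounds the Sobolev constant and gives
${\rm vol}\,B(x,r)\ge\kappa(A)r^{2n}$ for $r\le1$ \cite{Ye}. Pinsker's inequality
reads $\int|1-e^{-v}|d\nu\le\sqrt{2H}$. Since $\theta$ is bounded and
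$|\nabla v|\le A$, the bound for $\osc v$ follows.

(3) Put $s=t-t_0\in[0,1]$. After subtracting a function of $t$ from $v$, we have
$\square v=v+O(E)$ and hence $|v|\le Cb$. By (\ref{evol}),
$$\square(v^2+s|\nabla v|^2)\le2v^2+CE\le Cb^2.$$
Thus $|\nabla v|\le Cb$ for $s\ge1/2$. The same argument for $\theta$ bounds $|X|$.
It follows that $|Lv|\le\sqrt n|\nabla\bar\nabla v|+Cb$ for $s\ge1/2$, and
$$\square\Big(\pm\big(s-\tfrac12\big)Lv+b^{-1}|\nabla v|^2\Big)
\le2|Lv|-\big(b^{-1}-\tfrac12\big)|\nabla\bar\nabla v|^2+Cb\le Cb.$$
So $|Lv|\le Cb$ at $s=1$. Finally, $R=n+\Delta\theta-\Delta v$ is bounded by
(\ref{thetaeq}).
\end{proof}

Along the reference flow, $|\nabla h|$ and $|R|$ are bounded by Perelman's
estimates \cite{SeT}, and $H\to0$ by (a) and (b). So $\osc v\to0$ by
Lemma \ref{basic}.

\subsection{Growth of the geometry}

Put
$$D(t)=1+\sup_{M\times[0,t]}|v|+\int_0^t\sup_M|v|.$$

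\begin{lem}\label{window}
Let $\tilde\omega$ be the modified KR flow on $(M,J')$ with
$\tilde\omega(t_1)=\omega(t_1)$. For $t\in[t_1+1,t_1+5]$,
$$\|g(t)\|_2+\|g(t)^{-1}\|_0\le e^{CD(t)},\qquad
\|\tilde\omega(t)-\omega(t)\|_2\le e^{CD(t)-t/8}.$$
\end{lem}

\begin{proof}
Write $\hat\omega=\omega(0)$ and $\omega=\hat\omega+\ddb\varphi$, with
$\dot\varphi=v+F$ and $\varphi(0)=0$. Then $|\varphi|\le CD$ and $|X\varphi|\le C$.
We have
$$\square\log\tr_\omega\hat\omega\le A\,\tr_\omega\hat\omega+A,\qquad
\square\varphi=v+F-X\varphi-n+\tr_\omega\hat\omega.$$
The first inequality is the parabolic Schwarz lemma, with $A$ determined by the
curvature of $\hat\omega$, by $\mathcal L_Y\hat\omega$ and by the bound for $E$.
The maximum principle for $\log\tr_\omega\hat\omega-(A+1)\varphi$ gives
$\tr_\omega\hat\omega\le e^{CD}$. Since $\nu=e^v\mu$ and $\mu$ is proportional to
$e^{-\varphi}\mu(0)$, we also have $\omega^n\le e^{CD}\hat\omega^n$. Hence
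\begin{align}\label{equiv}
e^{-CD}\hat\omega\le\omega\le e^{CD}\hat\omega.
\end{align}

By the maximum principle, $\osc\tilde v\le e^5\osc v(t_1)$ on $[t_1,t_1+5]$. So the
same proof, applied to $\omega$ followed by $\tilde\omega$, gives (\ref{equiv}) for
$\tilde\omega$. By the interior estimates of Sherman and Weinkove \cite{ShW}, if a
KR flow is $A'$-equivalent to a fixed metric on a unit time interval, then each of
its derivatives at the final time is bounded by a constant times a power of $A'$.
Thus $\|\tilde\omega(t)\|_7\le e^{CD}$.

Write $\tilde\omega=\omega+\ddb u$, where $u(t_1)=0$ and
$\dot u=\log(\tilde\omega^n/\omega^n)+Xu+u-F$. The maximum principle gives
$\|u\|_0\le Ce^{-t/4}P^{-1}$, and the Schauder estimate gives
$\|u\|_8\le C(P+e^{CD})$. Now $\|u\|_4^2\le C\|u\|_0\|u\|_8$ proves the second
estimate, and the first one follows.
\end{proof}

\begin{prop}\label{apriori}
For every $\epsilon\in(0,1)$ there are $T_0$, $\Lambda_0$ and $\delta_0>0$ with the
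following property. Suppose that a $\delta_0$-approximate flow on $[0,T]$,
$T\ge T_0$, is $\delta_0$-close in $C^{12}$ to the reference flow on $[0,T_0]$.
Then
\begin{enumerate}
\item $\osc v+|\nabla v|+|Lv|\le\epsilon$ on $[T_0,T]$;
\item $\|g\|_2+\|g^{-1}\|_0\le\Lambda_0e^{\epsilon t}$ on $[0,T]$.
\end{enumerate}
If $T=\infty$, then $(M,J')$ is modified $K$-semistable, the left side of (1) tends
to $0$, and the left side of (2) is $e^{o(t)}$.
\end{prop}

\begin{proof}
Choose $b\ll\epsilon$. Next choose $H_0>0$ so small that $H\le2H_0$, together with
the conclusions of Lemma \ref{basic}(3), implies $\osc v\le b$. Using (c), we also
take $2H_0$ smaller than every positive value of $\inf H$. Choose $T_0\ge2$ so that
the reference flow has $\osc v<b$ and $H<H_0$ on $[T_0-1,T_0]$.

For small $\delta_0$ the approximate flow satisfies the same inequalities on
$[T_0-1,T_0]$, and $E\le b^2$. By Lemma \ref{basic}(1), $H\le2H_0$ at all later
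times. By Lemma \ref{basic}(2) and (3), the bound $\osc v\le b$ passes from time
$t$ to time $t+1$. This proves (1). It also gives $D(t)\le C(T_0)+bt$, so (2)
follows from Lemma \ref{window}.

Let $T=\infty$. Since $\inf H\le2H_0$, we have $\inf H=0$, which is the
semistability. By Lemma \ref{basic}(1), $H(\omega(t))$ has a limit $H_\infty$. Let
$\mathcal D$ be the modified Ding functional, whose differential is $\mu-\nu$.
Since $\int v\,d\nu\ge0$,
$$\frac d{dt}\mathcal D(\varphi)\le-H+2\|F\|_0.$$
On the other hand, $\mathcal D$ is convex along weak geodesics joining invariant
potentials \cite{Be,BW}. The velocity of the geodesic from a potential $w$ to
$\varphi$ is bounded by $\|\varphi-w\|_0$. So Pinsker's inequality gives
$$\mathcal D(\varphi)\ge\mathcal D(w)-\sqrt{2H(\omega_w)}\,\|\varphi-w\|_0.$$
We have $\|\varphi(t)\|_0\le C+t$. Dividing by $t$ and letting $t\to\infty$, we get
$H_\infty\le\sqrt{2H(\omega_w)}$ for every $w$. Hence $H_\infty=0$. By
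Lemma \ref{basic}, the left side of (1) tends to $0$. Then $D(t)=o(t)$, and
Lemma \ref{window} finishes the proof.
\end{proof}

\section{Weighted Hodge-Laplace on $A^{0,2}(M,T^{1,0}M)$}

Let $(M,\omega)$ be compact K\"ahler and let $u$ be a real function. Denote by
$\db^*_u=e^{-u}\db^*e^u$ the adjoint of $\db$ for the measure $e^u\omega^n$. Under
the isometry $T^{1,0}M\cong\Lambda^{n-1,0}\otimes K_M^{-1}$, an element
$\alpha\in A^{0,2}(M,T^{1,0}M)$ is a $K_M^{-1}$-valued $(n-1,2)$-form. With the
weight $e^u$, the bundle $K_M^{-1}$ has curvature $\Ric(\omega)-\ddb u$. Let
$r_1,\dots,r_n$ be the eigenvalues of this form. In a frame of eigenvectors, the
Bochner-Kodaira-Nakano inequality \cite[Chapter VII]{De} reads
\begin{align}\label{bkn}
\int_M\big(|\db\alpha|^2+|\db_u^*\alpha|^2\big)e^u\omega^n\ge
\int_M\sum_{i<j,\,k}(r_i+r_j-r_k)|\alpha^k_{\bar i\bar j}|^2e^u\omega^n.
\end{align}
Note that $\db^*_\theta=\db^*-i_{\bar X}$ is the operator of Lemma \ref{velocity}.

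\begin{lem}\label{decay}
Along an approximate flow, let $\alpha(t)\in A^{0,2}(M,T^{1,0}M)$ satisfy
$\db\alpha=0$ and $\partial_t\alpha=-\db\db_\theta^*\alpha+U$. Then
$$\frac d{dt}\|\alpha\|_\nu^2\le
-\Big(1+e^{-\osc v}-\sup_MLv-CE\Big)\|\alpha\|_\nu^2+2\|U\|_\nu\|\alpha\|_\nu,$$
where $\|\cdot\|_\nu$ is the $L^2$ norm for $\omega(t)$ and $\nu(t)$.
\end{lem}

\begin{proof}
Let $r_i$ be the eigenvalues of $\Ric(\omega)-\ddb\theta$. In the corresponding
frame, $\partial_t\omega$ is diagonal with entries $1-r_i$, up to $O(E)$. Since
$\alpha$ has one upper and two lower indices,
\begin{align*}
\frac d{dt}\|\alpha\|_\nu^2={}&-2\|\db_\theta^*\alpha\|_\nu^2
+2\,{\rm Re}(U,\alpha)_\nu\\
&+\int_M\sum_{i<j,\,k}\big(r_i+r_j-r_k-1+Lv+O(E)\big)
|\alpha^k_{\bar i\bar j}|^2d\nu.
\end{align*}
By (\ref{bkn}) with $u=\theta$, one copy of $\|\db_\theta^*\alpha\|_\nu^2$ absorbs
the term $r_i+r_j-r_k$.

For the other copy, use (\ref{bkn}) with $u=h$, for which all the eigenvalues equal
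$1$. It shows that $\alpha=\db\beta$ for some $\beta$ with
$\|\beta\|_\mu\le\|\alpha\|_\mu$. Therefore
$$\|\alpha\|_\nu^2=(\beta,\db^*_\theta\alpha)_\nu
\le e^{\frac12\osc v}\|\alpha\|_\nu\|\db_\theta^*\alpha\|_\nu,$$
that is, $\|\db_\theta^*\alpha\|^2_\nu\ge e^{-\osc v}\|\alpha\|_\nu^2$.
\end{proof}

\begin{rem}
The resulting decay rate $1$ for $\|\alpha\|_\nu$ is optimal for the linear
equation. Let $M=M_1\times\mathbb{CP}^1$, where $M_1$ is K\"ahler-Einstein and
carries a harmonic $0\ne\psi\in A^{0,1}(M_1,T^{1,0}M_1)$. Let $u$ be a first
eigenfunction on $\mathbb{CP}^1$. Then $u\psi$ is compatible with $\omega$ by
\cite[Corollary 1.3]{TZZ}, and $\alpha=e^{-t}\db(u\psi)$ is a nonzero solution.
\end{rem}

\section{Proof of Theorem \ref{thm2}, parts (1)--(3)}

\subsection{Long time existence}

We work with the modified flow. The constants $\epsilon$, $\Lambda$, $\delta$ and
the neighborhood of $(\omega_0,J_0)$ will be chosen in this order. Suppose that on
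$[0,T]$
\begin{align}\label{boot}
K(t)\le\Lambda e^{\epsilon t},\qquad\|N(t)\|_{L^2(g_0)}\le\delta e^{-t/2}.
\end{align}
We shall show that both inequalities are then strict.

Put $\eta(t)=(\delta e^{-t/2})^{9/10}$. We write $O(\eta^j)$ for a tensor whose
$C^k$ norm is at most $C(\Lambda e^{\epsilon t})^p\eta^j$. Here $p$ depends only on
$n$, and $C$ is independent of $\epsilon,\Lambda,\delta,T$. We start with $k=40$.
Each step loses a few derivatives, and at least $20$ remain. Only finitely many
exponents $p$ occur in Sections 4 and 5, and we choose $\epsilon\le1/10$ with
$p\epsilon\le1/10$ for all of them. So these tensors obey
\begin{align}\label{sizes}
O(\eta)\le C_\Lambda\delta^{0.9}e^{-0.35t},\qquad
O(\eta^2)\le C_\Lambda\delta^{1.8}e^{-0.8t},
\end{align}
and the integral of $O(\eta)$ over $[t,T]$ is $O(\eta(t))$.

Let $T_0,\Lambda_0,\delta_0$ be given by Proposition \ref{apriori}. Choose
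$\Lambda$ so that
\begin{align}\label{Lambda}
2\Lambda_0e^{\epsilon t}+t+\|J_0\|_2+4<\Lambda e^{\epsilon t}\qquad(t\ge0).
\end{align}
Once $\delta$ is fixed, we can shrink the neighborhood so that the solution exists
on $[0,T_0]$ and is as close as we wish to the reference flow there. In particular,
(\ref{boot}) holds strictly on $[0,T_0]$. So we may assume $T\ge T_0$.

\smallskip
\emph{Step 1: a complex structure.} By Lemma \ref{poly} and the interpolation
inequality $\|N\|_{40}\le C\|N\|_{L^2}^{9/10}\|N\|_{k(n)}^{1/10}$, we have
$N=O(\eta)$. By Lemma \ref{velocity}, $\partial_tJ=O(\eta)$. Hence
$J(t)-J(T)=O(\eta(t))$, and $J(T)$ is close to $J_0$ if $\delta$ is small. Applying
Lemma \ref{proj}(1) to $J(T)$, we get an invariant complex structure $J'$,
independent of $t$, with
$$J(t)-J'=O(\eta(t))\qquad(0\le t\le T).$$

\smallskip
\emph{Step 2: an approximate flow.} Let $\omega'(t)=\Pi\omega(t)$. The $(0,2)$-part
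of $\omega$ with respect to $J'$ is $O(\eta)$, so $\omega'=\omega+O(\eta)$. For
small $\delta$, $\omega'$ is an invariant K\"ahler metric on $(M,J')$ in
$2\pi c_1(M)$. We attach $\theta$, $v$ and $\nu$ to $(\omega',J')$. The Chern-Ricci
form is a polynomial in $g^{-1}$ and the $2$-jet of $(g,J)$, so
$$\partial_t\omega=-\rho+\omega+\mathcal L_{J\xi}\omega=\ddb v+\chi,$$
where $\chi=O(\eta)$ is exact. Apply $\Pi$, and solve $\Pi\chi=\ddb F$ using the
Laplacian of $\omega'(0)$. We find that $\omega'$ satisfies (\ref{forced}) with
$F=O(\eta)$.

By Lemma \ref{poly} we may take $P=C(\Lambda e^{\epsilon t})^p$ in
Definition \ref{approx}. Then $P^qF=O(\eta)$ as well. By (\ref{sizes}), the
hypotheses of Proposition \ref{apriori} hold if $\delta$ and the neighborhood are
small. Part (2) of that proposition and (\ref{Lambda}) show that the first
inequality of (\ref{boot}) is strict.

\smallskip
\emph{Step 3: decay of $N$.} Let $\beta=O(\eta)$ be the Beltrami differential of
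$J(t)$ with respect to $J'$, and let $\alpha=\db\beta$. Then $N=\alpha+O(\eta^2)$
and $\partial_t\beta=\phi+O(\eta^2)$. The coefficients of $\db^*-i_{\bar X}$ for
$(\omega,J)$ and for $(\omega',J')$ differ by $O(\eta)$. So Lemma \ref{velocity}
gives
\begin{align}\label{alphaeq}
\partial_t\alpha=-\db\db_\theta^*\alpha+O(\eta^2),
\end{align}
where the operators are those of $(\omega',J')$. By Lemma \ref{decay},
Proposition \ref{apriori}(1) and (\ref{sizes}),
$$\frac d{dt}\|\alpha\|_\nu\le-\frac34\|\alpha\|_\nu
+C_\Lambda\delta^{1.8}e^{-0.8t}\qquad(T_0\le t\le T).$$
We integrate this and return to the metric $g_0$, which costs a factor
$C(\Lambda e^{\epsilon t})^p$. The result is
$$\|N(t)\|_{L^2(g_0)}\le C(\Lambda,T_0)\big(\|N(T_0)\|_0+\delta^{1.8}\big)
e^{-0.65t}.$$
The right side is less than $\frac12\delta e^{-t/2}$ if we choose $\delta$ small,
and then the neighborhood small.

\smallskip
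Thus (\ref{boot}) holds as long as the solution exists. Since $K$ stays finite, the
solution exists for all time.

\subsection{The limiting complex structure}

By Step 1, $J(t)$ converges in $C^{39}$ to an integrable $J'$. We repeat Steps 2
and 3 with this $J'$ and $T=\infty$. Proposition \ref{apriori} shows that $(M,J')$
is modified $K$-semistable, that $\osc v+\sup|Lv|\to0$, and that $K(t)=e^{o(t)}$.
By Lemma \ref{poly}, all derivatives of $g$ and $J$ are bounded by $e^{o(t)}$.

Interpolating with derivatives of arbitrarily high order, we get
$\|N\|_k\le e^{-t/2+o(t)}$ for every $k$. The same bound follows for $J-J'$ and
$\omega-\omega'$. In particular, $J'$ is smooth. The error in (\ref{alphaeq}) is
now at most $e^{-t+o(t)}$, and the coefficient in Lemma \ref{decay} tends to $2$.
Hence $\|\alpha\|_\nu\le e^{-t+o(t)}$. One more interpolation and
Lemma \ref{velocity} prove (1) and (2).

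\subsection{The Gromov-Hausdorff limit}

We use the compactness theorem of Chen and Wang \cite{CW}, as in
\cite[Section 3]{CSW}. Let $\omega_i(s)$, $|s|\le2$, be normalized KR flows on a
Fano manifold. Suppose that their Sobolev constants, their scalar curvatures and the
$C^1$ norms of their Ricci potentials are uniformly bounded. Then a subsequence of
$(M,\omega_i(0))$ converges in the Gromov-Hausdorff topology to a $\mathbb Q$-Fano
variety $M_\infty$, which is the completion of its regular part. The convergence is
smooth on the regular part, and the limit metric has bounded potentials. For a
suitable $r$, the images of $M$ under orthonormal bases of $H^0(M,K_M^{-r})$
converge in the Hilbert scheme to the corresponding image of $M_\infty$.

Let $t_i\to\infty$, and let $\tilde\omega_i$ be the modified KR flow on $(M,J')$
which equals $\omega'$ at time $t_i-3$. On $[t_i-3,t_i+2]$ its potential satisfies
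$\osc\tilde v_i\le e^5\osc v(t_i-3)\to0$. Lemma \ref{basic} applies to $\omega'$
followed by $\tilde\omega_i$, and gives the hypotheses of the compactness theorem
on $[t_i-2,t_i+2]$. By Lemma \ref{window} and $D(t)=o(t)$, the metrics
$\tilde g_i(t_i)$ and $g(t_i)$ are $(1+o(1))$-bi-Lipschitz. So along a subsequence
they have the same limit $M_\infty$.

Choose the orthonormal bases to consist of weight vectors of $K_X$. Then $K_X$ acts
on the projective space by fixed diagonal matrices, and all the images of $M$ lie in
one orbit of the centralizer $G$ of $K_X$. Since $\tilde v_i\to0$, the limit metric
is a KR soliton with vector field $X$. By \cite{BW}, the pair $(M_\infty,X)$ is
$K$-polystable, its automorphism group is reductive, and its soliton is unique up to
automorphisms.

A point of an orbit closure which has reductive stabilizer is the limit of a point
of the orbit under a one-parameter subgroup \cite[Proposition 1]{Do}. Applying this
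to $G$, we see that $(M_\infty,X)$ is an equivariant special degeneration of
$(M,J',X)$. A $K$-semistable pair has only one $K$-polystable degeneration
\cite[Theorem 1.3]{HL}. So the limit does not depend on the sequence $t_i$. The
same argument applies to the KR flow from $\omega'(0)$ and gives the same limit.
This proves (3). \qed

\section{\L ojasiewicz inequality and proof of Theorem \ref{thm1}}

Let $(g_*,J_*)$ be a KR soliton on $M$. By \cite[Sections 2 and 3]{SW}, for $g$ in
a $C^k$ neighborhood of $g_*$, $k\gg1$, the minimizer $f$ of the entropy is unique
and depends smoothly on $g$. Moreover, there is $\vartheta\in(1/2,1)$ such that
\begin{align}\label{loj}
|\lambda(g)-\lambda(g_*)|^\vartheta\le C\|S\|_{L^2},\qquad S=\Ric+\nabla^2f-g.
\end{align}
In this neighborhood we pull (\ref{scf}) back by the flow of $-\frac12\nabla f$,
and call the result the \emph{gauged flow}.

\begin{lem}\label{lojlemma}
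Let $\mathcal V$ be a small $C^k$ neighborhood of $(g_*,J_*)$, and let $c>0$. There
are a $C^\infty$ neighborhood $\mathcal V'$ and $\delta_*>0$ with the following
property. Suppose that a gauged flow starts in $\mathcal V'$ and, as long as it
stays in $\mathcal V$, satisfies
\begin{align}\label{lojhyp}
|N|+|\nabla N|\le a(t),\qquad\lambda(g)\le\lambda(g_*)+a(t),\qquad
a(t)=\delta_*e^{-ct}.
\end{align}
Then it stays in $\mathcal V$ for all time. It converges in every $C^l$, at a
polynomial rate, to a KR soliton with entropy $\lambda(g_*)$.
\end{lem}

\begin{proof}
Put $d=\lambda(g_*)-\lambda(g)+2a>0$ and $u=(\|S\|_{L^2}^2+a)^{1/2}$. By
(\ref{gdot}), $\partial_tg=-S+N*N$. The gradient of $\lambda$ is a negative
multiple of $S$. So for small $\delta_*$ we have
$$\dot d\le-c_1u^2,\qquad d^\vartheta\le Cu,$$
where the second inequality comes from (\ref{loj}). It follows that
$d\le Ct^{-1/(2\vartheta-1)}$. Fix $b\in(2-1/\vartheta,1)$ and put
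$\gamma=1-(2-b)\vartheta>0$. Then $-\frac d{dt}d^\gamma\ge c_2u^b$, so
\begin{align}\label{length}
\int_t^{t'}u^b\le Cd(t)^\gamma.
\end{align}

The tensor $\mathcal L_{\nabla f}J$ is bounded by
$C(|N||\nabla f|+|(\nabla^2f)^-|)$, and $(\nabla^2f)^-=S^--\Ric^-$. By
(\ref{ricminus}) and Lemma \ref{velocity}, we get
$\|\partial_tg\|_{L^2}+\|\partial_tJ\|_{L^2}\le Cu$. For $t\ge1$, all covariant
derivatives of $\partial_tg$ and $\partial_tJ$ are bounded, by (\ref{shi}) and
elliptic regularity for $f$. By interpolation, each of them is at most a constant
times $u^b$.

Now take $\mathcal V'$ and $\delta_*$ small. Then the flow is close to $(g_*,J_*)$
on $[0,1]$, and $d(1)$ is small. By (\ref{length}), the flow never leaves
$\mathcal V$ and converges at a polynomial rate. The limit has $S=0$, $N=0$ and
entropy $\lambda(g_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(4)]
Let $(g_*,J_*)$ be the limit of the reference flow. By (a) and (b),
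$\lambda(g_*)=\lambda_X$. By Section 4, $|N|+|\nabla N|=O(\eta)$. Use the measure
$\mu$ of $\omega'$ to test the entropy of $g=g'+O(\eta)$. As in (\ref{lambdaH}),
this gives $\lambda(g)\le\lambda_X+O(\eta)$. So by (\ref{sizes}), the bounds
(\ref{lojhyp}) hold for all time with $c=1/4$, provided that $\delta$ is small.

Choose $T_1$ so that the reference flow at time $T_1$ lies in $\mathcal V'$ after a
diffeomorphism. If the neighborhood of $(\omega_0,J_0)$ is small, the same is true
for our solution. Lemma \ref{lojlemma}, applied from time $T_1$ on, gives the
convergence to a KR soliton with entropy $\lambda_X$. The minimizer $f$ is unique
and hence invariant, so the limit is invariant. By (\ref{lambdaH}) it has $H=0$.
Thus $h=\theta$, and its soliton vector field is $J_\infty\xi+\ii\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $H(\omega_{KS})=0$, Theorem \ref{thm2} applies at $(\omega_{KS},J_0)$. For
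small $\psi\in Z$, the pair $(\omega_{KS},J_\psi)$ is a nearby element of
$\mathcal A_X$ \cite[Corollaries 2.2 and 4.5]{TZZ}. For this initial value
$J'=J_\psi$, so $(M,J_\psi)$ is modified $K$-semistable. By
\cite[Theorem 0.1]{TZZ}, every KR flow on it converges smoothly, with limiting
entropy $\lambda(\omega_{KS})$. Apply Theorem \ref{thm2} at every invariant
K\"ahler metric on every such $(M,J_\psi)$, and let $\mathcal U$ be the union of
the resulting neighborhoods.
\end{proof}

\section{Removing the symmetry on del Pezzo surfaces}

Without invariance, the drift of the soliton is no longer absorbed by
$\db^*_\theta$. On a surface we can use (\ref{bkn}) with the opposite weight.

\begin{lem}\label{surface}
Let $(M,\omega_{KS})$ be a KR soliton with $n=2$. There is $c>0$ such that every
$\alpha\in A^{0,2}(M,T^{1,0}M)$ satisfies
$$2\,{\rm Re}\big(-\db\db^*\alpha+\mathcal L_Y\alpha,\,\alpha\big)_\nu
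\le-c\|\alpha\|_{W^{1,2}}^2.$$
\end{lem}

\begin{proof}
Regard $\alpha$ as a section of $T^{1,0}M\otimes K_M^{-1}$, and let $\Ric$ act on
the first factor. Write $\nabla=\nabla'+\nabla''$ by type. Since $\alpha$ has top
degree, $|\db^*\alpha|=|\nabla'\alpha|$ and
$\db\db^*\alpha=-\nabla_{\bar i}\nabla_i\alpha$. Also
$[\nabla_i,\nabla_{\bar i}]\alpha=(R+\Ric)\alpha$. Therefore
$$\Delta|\alpha|^2=-2\,{\rm Re}\langle\db\db^*\alpha,\alpha\rangle
+|\nabla'\alpha|^2+|\nabla''\alpha|^2+R|\alpha|^2+\Ric(\alpha,\alpha).$$
Since $\mathcal L_Yg=\Ric-g$, we also have
$$Y|\alpha|^2=2\,{\rm Re}\langle\mathcal L_Y\alpha,\alpha\rangle
+\Ric(\alpha,\alpha)-(R-1)|\alpha|^2.$$
Add these identities and integrate against $\nu$. The left side of the asserted
inequality is then $-\mathcal Q(\alpha)$, where
$$\mathcal Q(\alpha)=\int_M\big(|\nabla'\alpha|^2+|\nabla''\alpha|^2
+2\Ric(\alpha,\alpha)+|\alpha|^2\big)d\nu.$$

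Now apply (\ref{bkn}) to $e^\theta\alpha$, with $u=-\theta$. The curvature form is
$2\Ric(\omega_{KS})-\omega_{KS}$, and
$\db^*_{-\theta}(e^\theta\alpha)=e^\theta\db^*\alpha$. We obtain
$$\int_M|\nabla'\alpha|^2d\nu\ge
\int_M\big((2R-1)|\alpha|^2-2\Ric(\alpha,\alpha)\big)d\nu.$$
Hence $\mathcal Q(\alpha)\ge2\int R|\alpha|^2d\nu$, and $R>0$ on a compact
shrinking soliton. We also have
$\mathcal Q(\alpha)\ge\|\nabla\alpha\|_\nu^2-C\|\alpha\|_\nu^2$. A convex
combination of these two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Every del Pezzo surface admits a KR soliton \cite{Ti,WZ}, and the KR flow from
$\omega_0$ converges to it modulo automorphisms \cite{DS}. If $X=0$, we apply
Theorem \ref{thm2}. Otherwise $M$ is the blow-up of $\mathbb{CP}^2$ at one or two
points, and its complex structure is rigid. By continuous dependence on the initial
value, it suffices to treat solutions which start near
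$(g_*,J_*)=(g_{KS},J_0)$.

We verify (\ref{lojhyp}). The variation of the Nijenhuis tensor is
$\db\phi+N*\phi$. So by Lemma \ref{velocity}, along the gauged flow
$$\partial_tN=-\db\db^*N-\tfrac12\mathcal L_{\nabla f}N+N*\nabla N+N*N*N.$$
Let $\alpha$ be the component of $N$ in $A^{0,2}(M,T^{1,0}M)$ with respect to
$J_0$. It determines $N$ through a bundle isomorphism. So $\alpha$ solves a linear
second order equation. If $\mathcal V$ is small, the coefficients of this equation
are $C^1$-close to those of the operator $-\db\db^*+\mathcal L_Y$ of the soliton.
By Lemma \ref{surface}, as long as the flow stays in $\mathcal V$,
$$\|N(t)\|_{L^2}\le Ce^{-c't}\|N(0)\|_{L^2}$$
for some $c'>0$. By (\ref{shi}) and interpolation,
$\|N(t)\|_{20}\le Ce^{-c't/2}\|N(0)\|_{L^2}^{1/2}$.

We may take $k\ge30$ in the definition of $\mathcal V$. By Lemma \ref{proj}, at
each time there is a K\"ahler structure $(\omega',J')$ in $2\pi c_1(M)$ with
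$\|g'-g\|_4\le C\|N\|_{20}$. By rigidity, $(M,J')\cong(M,J_0)$. The soliton
maximizes the entropy in its K\"ahler class \cite{DS}, so
$\lambda(g')\le\lambda(g_{KS})$. Therefore
$\lambda(g)\le\lambda(g_{KS})+C\|N\|_{20}$.

Thus (\ref{lojhyp}) holds with $c=c'/2$ if the initial value is close enough to the
soliton. Lemma \ref{lojlemma} finishes the proof.
\end{proof}

\begin{rem}\label{open}
In higher dimensions the invariance cannot simply be deleted from
Theorem \ref{thm1}. As recalled in \cite{TZZ}, Pasquier's degeneration of
${\rm Gr}_q(2,7)$ has integrable deformations outside $Z$ on which the entropy is
larger. One may still ask whether long time existence and the decay of $N$ hold
near every K\"ahler metric in $2\pi c_1(M)$ on every Fano manifold. We have proved
this for $K$-semistable manifolds, for surfaces, and for invariant initial values
on modified $K$-semistable manifolds. We do not know the answer in the remaining
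cases.
\end{rem}

\end{document}
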